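\documentclass[twocolumn,pra]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\def \PT {\textsf{PT}}
\def \ZZ {\mathbb{Z}}
\def \RR {\mathbb{R}}
\def \vv {\mathbf{v}}
\def \ff {\mathbf{f}}

\begin{document}
\title{Complete Classification and Lattice Realization of $\PT$-invariant Topological Nodal Links with Torsion Euler Charges and Hopf Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nodal loops protected by the combined symmetry $\PT$ of space inversion and time reversal are usually labeled by charges defined on circles, spheres or tori around them. Here we show that these charges are incomplete, and we obtain a complete classification. For every link in the three-dimensional Brillouin zone, and for all numbers of occupied and empty bands, we determine the connected components of the space of real Bloch Hamiltonians whose bands cross conically along that link. Two further invariants appear. With two occupied bands, a nodal knot carries a torsion Euler charge in a group whose order is the knot determinant, such as $\ZZ_3$ for the trefoil. This charge vanishes on every closed surface. With three bands, or with two occupied and two empty bands, there are also Hopf numbers, which cannot be seen from the gapped region alone. We then show that (i) an explicit four-band lattice model realizes every $\ZZ_p$ charge of the $(2,p)$ torus knot; (ii) a three-band model realizes infinitely many phases on a single unknotted ring; and (iii) every Euler charge can be obtained with nearest-neighbor hopping if empty bands are added. Both invariants are expressed through the occupied-band projector, the quantity measured in Bloch-state tomography of ultracold atoms.
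\end{abstract}


\maketitle

\section{Introduction}

Band crossings that survive small perturbations have become as central to topological band theory as the gapped phases from which the subject grew~\cite{HasanKane,Armitage}. In three dimensions, a $\PT$ symmetry with $(\PT)^2=1$ makes the Bloch Hamiltonian real, and two bands then cross generically along nodal loops (NLs). Zhang \textit{et al.}~\cite{Zhang} showed by $KO$ theory that an NL carries a $\ZZ_2$ Berry phase which needs neither $\textsf{P}$ nor $\textsf{T}$ separately, and proposed to realize and detect it in an optical lattice. An NL may also carry a monopole charge~\cite{Fang,ZhaoLu}. This is a second Stiefel-Whitney number~\cite{Ahn}, and it becomes an integer Euler number for two occupied bands~\cite{BzdusekSigrist}. The Stiefel-Whitney charges have been treated cohomologically on the whole Brillouin zone~\cite{Celeste}. When several gaps are followed at once, one finds non-Abelian charges~\cite{Wu,Tiwari} and a correspondence between band invariants and the linking of nodes in different gaps~\cite{Ahn,Iliasov}. For insulators with few bands, Euler and Hopf invariants are known as well~\cite{Bouhon,Lim,Jankowski,Davoyan}.

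On the other hand, nodal lines can be knotted and linked~\cite{Bi,Ezawa}. Nodal-line bands have been observed with ultracold fermions~\cite{Song}, and Bloch states in optical lattices can be reconstructed by tomography~\cite{Deng,Flaschner}. It is therefore natural to ask whether two Hamiltonians with the same nodal link and the same known charges can always be deformed into each other. The closest earlier result comes from liquid crystals. Machon and Alexander~\cite{MA1,MA2} classified director fields on the complement of a link in the three-sphere by the first homology of its double branched cover. Their result corresponds to the gapped region of a three-band model, and it suggests that the knot type should matter in band theory too. It does not cover other band numbers, nor the requirement that the crossing stay conical.

In this article, we answer the question for all links and all band numbers. If there are at least three empty bands, we prove that the occupied bundle outside the link is a complete invariant and that every bundle with Berry phase $\pi$ around the link occurs. For two occupied bands this yields charges of odd order, which do not occur among the $\ZZ$ and $\ZZ_2$ charges above. For $1+2$ and $2+2$ bands we find additional Hopf numbers and determine their exact periodicity. We then construct lattice models carrying both kinds of invariant. All results are analytical.

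The paper is organized as follows. Section II states and proves the classification and discusses the meanings of the charges. In Sec. III, we construct lattice models of nodal knots and rings. In Sec. IV, we show how their invariants follow from the Bloch states. A short conclusion is given in Sec. V.

\section{Classification of $\PT$-invariant nodal links and their topological charges}

In this section, we first state the classification. We then reduce it to a boundary problem, which is solved by Morse theory for many bands and by a direct calculation for few bands. We use standard obstruction theory with local coefficients~\cite{Steenrod}.

\subsection{Phases of a nodal link}

Let $B$ be the Brillouin three-torus, and let $\mathcal{H}(\mathbf{k})$ be a smooth, periodic, real symmetric $N\times N$ matrix. This is a $\PT$-invariant Hamiltonian when $\PT$ acts as complex conjugation. We do not consider momentum-dependent $\PT$ operators with a topology of their own~\cite{DaiZhao}. The lowest $n$ bands are called occupied and the other $m=N-n$ empty. Replacing $\mathcal{H}$ by $-\mathcal{H}$ if necessary, we assume $1\le n\le m$.

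The nodal set is the set where bands $n$ and $n+1$ touch. Touchings in other gaps are unrestricted. We call $\mathcal{H}$ \emph{conical} if exactly two bands meet at each nodal point, and the traceless part of $\partial_{\mathbf{k}}\mathcal{H}$ on their eigenplane has rank two as a linear function of the direction. This is the generic situation, and it is stable under $C^1$-small perturbations. The nodal set is then a link, and the gap grows linearly away from it.

Fix a nonempty link $L\subset B$. Two conical Hamiltonians with nodal set $L$ are in the same \emph{phase} if they are joined by a continuous path of such Hamiltonians. Motion of the link is discussed in Sec.~\ref{meaning}.

Let $X$ be $B$ with an open tube around $L$ removed. It is connected, and homotopy equivalent to a two-dimensional complex because it has a boundary. The occupied states form a real bundle $V$ over $X$. Their Berry phases, in units of $\pi$, define
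\begin{equation}
w=w_1(V)\in H^1(X;\ZZ_2).
\end{equation}
The charge of Ref.~\cite{Zhang} is the statement that $w=1$ on every meridian of $L$. We call a class with this property admissible. In the exact sequence of the pair $(B,X)$, the obstruction to an admissible class is the Poincar\'e dual of $[L]$. Hence admissible classes exist exactly when $[L]=0$ in $H_1(B;\ZZ_2)$. There are then eight of them, differing by the three Zak phases of $B$.

Let $\ZZ^w$ denote integer coefficients that change sign along loops with $w=1$, and define $\RR^w$ likewise. A rank-two bundle with $w_1=w$ has an Euler class
\begin{equation}
\chi\in\mathcal{E}_w\equiv H^2(X;\ZZ^w),
\end{equation}
defined up to an overall sign. Since $w\neq0$ on each boundary torus, $H^*(\partial X;\RR^w)=0$. Therefore $\chi$ has a unique lift $\hat\chi\in H^2(X,\partial X;\RR^w)$. We define $\nu(\chi)\ge0$ by
\begin{equation}\label{nu}
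\Big\{\int_X\hat\chi\cup\alpha:\ \alpha\in H^1(X;\ZZ^w)\Big\}=\nu(\chi)\,\ZZ .
\end{equation}
By Poincar\'e-Lefschetz duality, $\nu(\chi)=0$ exactly when $\chi$ is torsion. For the classes used below, $\nu$ will turn out to be an integer.

Finally, choose any real line subbundle of $X\times\RR^3$ with $w_1=w$. We will see that one exists. Let $\chi_0$ be the Euler class of its orthogonal complement. With the convention $\ZZ_0=\ZZ$, put
\begin{gather}
\mathcal{T}_w=\{(u,h):\ u\in\mathcal{E}_w,\ h\in\ZZ_{\nu(\chi_0+2u)}\},\\
\iota(u,h)=(-u-\chi_0,\,h).
\end{gather}

\textbf{Theorem.} \textit{For every nonempty link $L$ and every admissible $w$, the phases are in one-to-one correspondence with the data in Table~\ref{table}. In particular, for $N\ge3$ a link is the nodal set of a conical Hamiltonian if and only if $[L]=0$ in $H_1(B;\ZZ_2)$.}

\begin{table}[t]
\caption{Complete invariants of a $\PT$-invariant nodal link with given Berry phases $w$. All listed values occur. In the $2+2$ case, $\iota$ acts on both factors at once.\label{table}}
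\begin{ruledtabular}
\begin{tabular}{ccl}
$n$ & $m$ & Phases\\ \hline
$1$ & $1$ & integer lifts of $w$ equal to $\pm1$ on each meridian\\
$1$ & $2$ & $\mathcal{T}_w/\iota$\\
$2$ & $2$ & $(\mathcal{T}_w\times\mathcal{T}_w)/\iota$\\
$1$ & $\ge3$ & a single phase\\
$2$ & $\ge3$ & $\chi(V)\in\mathcal{E}_w$ up to sign\\
$\ge3$ & $\ge3$ & $w_2(V)\in H^2(X;\ZZ_2)$
\end{tabular}
\end{ruledtabular}
\end{table}

The proof occupies the next three subsections.

\subsection{Reduction to the gapped region and the core}\label{reduction}

On the tube we use a coordinate $x$ along $L$ and normal coordinates $\mathbf{y}=r(\cos\phi,\sin\phi)$, with $\partial X$ at $r=1$. Let $G$ be the Grassmannian of $n$-planes in $\RR^N$.

A \emph{core state} $s$ consists of an $(n-1)$-plane $W\subset\RR^N$ and an orthonormal pair $(\ff_1,\ff_2)$ perpendicular to $W$, taken up to a common sign. Core states form a manifold $\Phi$. Each of them defines a noncontractible loop in $G$,
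\begin{equation}\label{loop}
V_s(\phi)=W\oplus\RR\Big(\ff_1\cos\frac\phi2+\ff_2\sin\frac\phi2\Big).
\end{equation}
Let $\mathcal{P}$ be the space of pairs of maps $V:X\to G$ and $s:L\to\Phi$ such that $V=V_{s(x)}(\phi)$ on $\partial X$. We claim that the phases are the path components of $\mathcal{P}$.

Pairs, and paths of pairs, may be taken smooth and independent of $r$ near $\partial X$. Write $\Pi$ for an orthogonal projector, and $W'$ for the orthogonal complement of $W,\ff_1,\ff_2$. A pair defines a \emph{standard} Hamiltonian, which equals $1-2\Pi_V$ on $X$ and
\begin{multline}
\Pi_{W'}-\Pi_W-g(r)\big[(\ff_1\ff_1^T-\ff_2\ff_2^T)\cos\phi\\
+(\ff_1\ff_2^T+\ff_2\ff_1^T)\sin\phi\big]
\end{multline}
in the tube. Here $g(r)=r$ near $0$, $g=1$ near $1$, and $0<g\le1$ in between. This Hamiltonian is conical with nodal set $L$. We obtain a map from the components of $\mathcal{P}$ to the phases.

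To see that the map is injective, consider any conical $\mathcal{H}$. Near $L$ it has three smooth spectral subspaces: $W$ below the touching bands, $E$ of the touching bands, and $W'$ above them. Let $t(x,\mathbf{y})$ be the traceless part of $\mathcal{H}$ on $E$. The derivative $\kappa_x=\partial_{\mathbf{y}}t(x,0)$ is an isomorphism from $\RR^2$ to the traceless symmetric operators on $E$. Hence $V$ has a limit as $r\to0$ at fixed $(x,\phi)$, namely the sum of $W$ and the negative eigenline of $\kappa_x(\cos\phi,\sin\phi)$.

The region $r\ge0$, with $\phi$ retained at $r=0$, is a copy of $X$. Attach to it a collar in which $\kappa_x$ is deformed linearly to its orthogonal polar factor. The boundary value then has the form (\ref{loop}). This assigns a pair continuously to $\mathcal{H}$, and for a standard Hamiltonian it returns the original pair up to homotopy. Injectivity follows.

For surjectivity, note first that two conical Hamiltonians with the same $V$ off $L$ are joined by a straight line. Indeed, the gap of a convex combination is at least the convex combination of the gaps. Moreover, $W$, $E$ and $W'$ agree on $L$, because the limits of $V$ determine them. We may therefore assume that
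\[
\mathcal{H}=\Pi_{W'}-\Pi_W+c\,t
\]
in a thin tube, with $c>0$ small.

Now evaluate the three terms at $(x,\theta\mathbf{y})$ and divide the last one by $\theta$. The quotient $t(x,\theta\mathbf{y})/\theta$ is smooth for $0\le\theta\le1$, vanishes only on $L$, and equals $\kappa_x\mathbf{y}$ at $\theta=0$. We can thus lower a smooth function $\theta(r)$ to zero near $r=0$, keeping it equal to one near the edge of the thin tube. An isotopy of $B$ that fixes $L$ then makes $\kappa_x$ orthogonal and enlarges this inner region to cover $r\le1$. A last straight line gives a standard Hamiltonian, which proves the claim.

\subsection{Two bands, and three or more empty bands}

For $n=m=1$, $G$ is a circle. The manifold $\Phi$ consists of two circles, and Eq.~(\ref{loop}) is a homotopy equivalence from $\Phi$ to the loops of degree $\pm1$. Since maps $X\to S^1$ are classified by $H^1(X;\ZZ)$, we obtain the first row of Table~\ref{table}.

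Now let $m\ge3$, and let $\Lambda$ be the space of noncontractible free loops in $G$. We will show that
\begin{equation}\label{conn}
\pi_i(\Lambda,\Phi)=0\qquad\text{for }i\le2 .
\end{equation}
Both spaces fiber over $G$ by evaluation at $\phi=0$, so it suffices to compare the fibers. The fiber of $\Lambda$ is the space of paths, in the oriented Grassmannian, from a plane $V$ to the same plane with the opposite orientation.

A geodesic starting at $V$ has an initial velocity in $\mathrm{Hom}(V,V^\perp)$, with singular values $\pi l_1\ge\dots\ge\pi l_n\ge0$. It reaches the required endpoint at unit time exactly when all $l_i$ are integers and their sum is odd. The shortest geodesics have $l=(1,0,\dots,0)$. They are the loops (\ref{loop}), and they form the manifold $(S^{n-1}\times S^{m-1})/\pm$, which is the fiber of $\Phi$.

The restricted roots of the Grassmannian are $l_i\pm l_j$ with multiplicity one and $l_i$ with multiplicity $m-n$~\cite{Helgason}. A root with integer value $l>0$ gives $l-1$ interior conjugate points. The Morse index is therefore
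\begin{multline}
\sum_{i<j}\big[(l_i+l_j-1)_++(l_i-l_j-1)_+\big]\\
+(m-n)\sum_i(l_i-1)_+,
\end{multline}
where $(z)_+=\max(z,0)$. There are three kinds of nonminimal geodesic.

If $l_1\ge3$, the index is at least $4$. This comes from the last term when $n=1$, and from the pair $(1,2)$ otherwise.

If $l_1=2$, then some $l_j=1$, and the pair $(1,j)$ contributes $2$. At least one more unit comes from a third index when $n\ge3$, or from the last term when $n=2<m$.

If $l_1=1$, at least three of the $l_i$ equal one, and their three pairs contribute $3$.

Thus every nonminimal geodesic has index at least $3$. Theorem 22.1 of Ref.~\cite{Milnor} states that, if the minimal geodesics between two points of a complete Riemannian manifold form a manifold and all other geodesics between them have index at least $\lambda$, then the homotopy groups of the path space relative to the minimal geodesics vanish below degree $\lambda$. This proves Eq.~(\ref{conn}).

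The boundary value of $V$ is a map $L\to\Lambda$, and a homotopy of $V$ gives a map $L\times[0,1]\to\Lambda$. These domains have dimension at most two. By Eq.~(\ref{conn}), the first map can be deformed into $\Phi$, and so can the second with its ends fixed. Both deformations extend over a collar of $\partial X$. The components of $\mathcal{P}$ are therefore the homotopy classes of maps $X\to G$ with admissible $w$.

The fiber of $G\to BO(n)$ is a Stiefel manifold, which is $(m-1)$-connected. Since $X$ is homotopically two-dimensional, these homotopy classes are the isomorphism classes of rank-$n$ bundles. On a connected two-complex, bundles are classified by $w$ for $n=1$, by $(w,\pm\chi)$ for $n=2$, and by $(w,w_2)$ for $n\ge3$, and all values occur. This gives the last three rows of Table~\ref{table}.

\subsection{Three bands, and $2+2$ bands}\label{few}

Let $(n,m)=(1,2)$. The occupied state is a unit vector $\vv\in S^2$ that changes sign along loops with $w=1$. More precisely, it is a section of the sphere bundle of $\ell\otimes\RR^3$, where $\ell$ is a fixed line bundle with class $w$. It is determined by $V$ up to an overall sign. We first classify pairs with a chosen sign, and divide by $\vv\to-\vv$ at the end.

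By twisting the coordinate $\phi$ if necessary, we arrange that $w=0$ on the longitudes $\phi=0$. A core state is now a frame $(\ff_1,\ff_2,\ff_3)\in SO(3)$, and
\begin{equation}\label{bc}
\vv=\ff_1\cos\frac\phi2+\ff_2\sin\frac\phi2\qquad\text{on }\partial X .
\end{equation}

We begin by ignoring the condition (\ref{bc}). As $X$ is homotopically two-dimensional, sections exist. They are classified by their difference class $u\in\mathcal{E}_w$ from a reference section, and all $u$ occur. The plane bundle $\vv^\perp$ has Euler class $\chi=\chi_0+2u$, because $TS^2$ has Euler number two. A section of $\vv^\perp$ rotates $\vv$ into $-\vv$ away from its zeros, so the difference class of $-\vv$ from $\vv$ is $-\chi$. Sign reversal therefore acts as $u\to-u-\chi_0$.

Next we impose Eq.~(\ref{bc}). Let $\tilde\Lambda$ be the space of paths in $S^2$ with antipodal endpoints. It contains $SO(3)$ as the half great circles. Both spaces fiber over $S^2$, with fibers $\Omega S^2$ and $S^1$. The half circles between two fixed poles sweep the sphere once, so $\pi_1(S^1)\to\pi_1(\Omega S^2)$ is an isomorphism. It follows that
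\begin{equation}\label{rel}
\pi_1(\tilde\Lambda,SO(3))=0,\quad \pi_2(\tilde\Lambda,SO(3))=\pi_3(S^2)=\ZZ .
\end{equation}
By the first equation, every $u$ is realized by a pair in $\mathcal{P}$.

The group $\ZZ=\pi_3(S^2)$ acts on the components of the space of pairs by inserting a texture of Hopf number $q$ in a small ball of $X$. The position of the ball is irrelevant, since $X$ is connected and oriented, and the antipodal map preserves Hopf numbers.

This action is transitive at fixed $u$. To see it, take a homotopy on $X$ between two pairs. On each boundary torus it gives a cylinder in $\tilde\Lambda$ with both ends in $SO(3)$. By Eq.~(\ref{rel}), one segment joining the ends can be pushed into $SO(3)$. The remaining disk can be pushed there too, once the boundary homotopy has been changed by a Hopf texture in a small ball of $[0,1]\times\partial X$. We compensate for this change by a Hopf texture in $\{1\}\times X$, joining the two balls by an arc. The two pairs thus differ only by an insertion.

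It remains to find which insertions act trivially. Let $F$ be the pullback by $\vv$ of the area form of $S^2$, normalized to total area one. It is a closed $\RR^w$-valued form that represents $\chi/2$, and $F\wedge F=0$. On the boundary, set $\vv'=\ff_3\times\vv$ and
\begin{equation}
\vartheta=\ff_2\cdot d\ff_1,\qquad A_\partial=\frac{1}{4\pi}\vv'\cdot d\ff_3 .
\end{equation}
We allow the frames to depend on one parameter besides $x$. The forms
\[
\omega_1=\vv'\cdot d\vv=\tfrac12d\phi+\vartheta,\quad \omega_2=\ff_3\cdot d\vv,\quad \omega_3=4\pi A_\partial
\]
satisfy $4\pi F=\omega_1\wedge\omega_2=d\omega_3$ and $d\omega_1=-\omega_3\wedge\omega_2$. Hence $\omega_3\wedge\omega_1\wedge\omega_2=\omega_1\wedge d\omega_1$. Also $\vartheta\wedge d\vartheta=0$, because $\vartheta$ depends on only two variables. We conclude that
\begin{equation}\label{key}
dA_\partial=F,\qquad A_\partial\wedge F=\frac{d(\vartheta\wedge d\phi)}{32\pi^2}.
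\end{equation}

An insertion $q$ acts trivially exactly when the pair extends to a section over $S^1\times X$ minus a four-ball, obeying Eq.~(\ref{bc}) on $S^1\times\partial X$ and having Hopf number $\pm q$ around the ball. Extend $F$ over the ball as an exact form. Whitehead's integral formula for the Hopf number~\cite{Whitehead} gives $\int F\wedge F=\pm q$. The pair $(F,A_\partial)$ defines a relative cohomology class, whose square is
\begin{equation}
\int_{S^1\times X}F\wedge F-\int_{S^1\times\partial X}A_\partial\wedge F=\pm q .
\end{equation}
The boundary integral vanishes by Eq.~(\ref{key}).

On the other hand, real relative and absolute classes coincide here. This class is $\hat\chi/2+[d\tau]\cup\alpha$, where $\tau\in\RR/\ZZ$ is the coordinate on $S^1$, and $\alpha\in H^1(X;\ZZ^w)$ is the primary difference between the given loop of sections and the constant loop. Squaring it gives
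\begin{equation}\label{stab}
q=\pm\int_X\hat\chi\cup\alpha .
\end{equation}

Every $\alpha$ occurs. On a two-complex equivalent to $X$, a cocycle representing $\alpha$ defines a loop of sections over the edges, and the cocycle condition extends it over the faces. The transitivity argument then restores Eq.~(\ref{bc}) at the price of an insertion, without changing $\alpha$. The trivial insertions therefore form exactly $\nu(\chi)\ZZ$, and the pairs with a chosen sign are classified by $\mathcal{T}_w$.

Sign reversal commutes with insertions. When it moves $u$, we choose the origins of $h$ so that $h$ is preserved. When it fixes $u$, we have $\chi=0$ and hence $\nu=0$. It is then a translation of $\ZZ$ of order at most two, which is the identity. Sign reversal thus acts as $\iota$, and the second row of Table~\ref{table} follows.

For $(n,m)=(2,2)$, we use the standard splitting into two spheres, as is done for gapped phases~\cite{Bouhon,Lim}. An oriented plane in $\RR^4$ is determined by the normalized self-dual and anti-self-dual parts $\vv^\pm\in S^2$ of its unit bivector. Reversing the orientation changes both signs.

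Let $\ff_0$ be a unit vector spanning $W$. A core state with a chosen orientation is a triple $(\ff_0,\ff_1,\ff_2)$ up to a common sign, that is, an element of $SO(4)/\pm1$. Under the isomorphism $SO(4)/\pm1\cong SO(3)\times SO(3)$, Eq.~(\ref{loop}) becomes one copy of Eq.~(\ref{bc}) for each of $\vv^\pm$. The problem is therefore the product of two three-band problems with the same $w$, divided by simultaneous sign reversal. This completes the proof of the theorem.

\subsection{Meanings of the topological charges}\label{meaning}

For $n\ge3$, duality gives $H^2(X;\ZZ_2)\cong H_1(B,L;\ZZ_2)$. The boundary map to $H_0(L;\ZZ_2)$ gives the monopole charges~\cite{Fang,Ahn}, and its image consists of all assignments with an even sum. In this range the theorem says that the Stiefel-Whitney data are complete, and that the even sum rule is the only constraint on the monopole charges.

For $n=2$ the knot type enters. Let $L$ lie in a ball, and let $w$ vanish on the three cycles of $B$ outside it. Then $X$ is homotopy equivalent to the one-point union of the punctured torus and the exterior $X_0$ of $L$ in $S^3$. Compute $H^2(X_0;\ZZ^w)$ from a Wirtinger presentation, with every generator acting as $-1$. Each crossing gives the row $2x_i-x_j-x_k$ of the Fox coloring matrix. This is the Alexander matrix at $-1$, which presents the first homology of the double cover $\Sigma(L)$ of $S^3$ branched along $L$~\cite{Lickorish}. As in the nematic problem~\cite{MA1}, we find
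\begin{equation}\label{group}
\mathcal{E}_w\cong H_1(\Sigma(L);\ZZ)\oplus\ZZ^3 .
\end{equation}

The factor $\ZZ^3$ contains the weak Euler numbers. For two unlinked rings, the first factor is the known $\ZZ$ of opposite Euler monopole charges~\cite{BzdusekSigrist}. For a knot it is a finite group of odd order, equal to the knot determinant. It is $\ZZ_3$ for the trefoil, $\ZZ_5$ for the figure-eight knot, and $\ZZ_p$ for the $(2,p)$ torus knot.

A nonzero charge $\chi$ of odd order has three notable properties.

(i) It vanishes on every closed surface, since the twisted second cohomology of a connected closed surface is $\ZZ$ or $\ZZ_2$. No enclosing sphere, torus or other closed surface can detect it.

(ii) It forces the two occupied bands to touch each other. Otherwise $V$ would be a sum of two line bundles, and reflecting one of them would give $\chi=-\chi$. In particular, it never occurs in a two-band knot model supplemented by isolated constant levels.

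(iii) It survives the addition of empty bands. It is lost when a third occupied band is added, because $w_2=\chi \bmod 2=0$.

The Hopf number is different in nature. Hamiltonians with the same $u$ and different $h$ are homotopic as gapped Hamiltonians on $X$, and only the conical core keeps them apart. Equation~(\ref{stab}) is the nodal counterpart of Pontryagin's formula for maps from a closed three-manifold to $S^2$~\cite{Pontryagin}. For $m\ge3$ no such invariant remains. For example, the integer invariant of $1+3$ band insulators~\cite{Davoyan} does not survive the presence of a nodal ring.

Finally, suppose the link is allowed to move. Along a path of conical Hamiltonians it moves by an isotopy, which extends to $B$. The phases in this wider sense are therefore the orbits of the data in Table~\ref{table} under those diffeomorphisms of $B$ that preserve $L$ and are isotopic to the identity. These act on the twisted cohomology by isomorphisms, so the order of $\chi$ is always conserved. The Hopf number of a moving knot is treated in Sec.~\ref{hopf}.

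\section{$\PT$-invariant nodal knots and rings in lattice models}

We now turn to models on the simple cubic lattice, with the $N$ components regarded as internal atomic levels. We use the two functions
\begin{align}
a&=\sin k_x+i\sin k_y,\\
b&=\cos k_x+\cos k_y+\cos k_z-2+i\sin k_z,
\end{align}
of the kind employed for two-band nodal knots in Ref.~\cite{Bi}. The function $b$ vanishes transversally on the planar ring $C$ given by $k_z=0$ and $\cos k_x+\cos k_y=1$. Along $C$, the function $a$ is nonzero and winds once. The Hamiltonian
\begin{equation}
\mathcal{H}_C=\mathrm{Re}\,b\;\sigma_3+\mathrm{Im}\,b\;\sigma_1
\end{equation}
is an NL model of the type proposed in Ref.~\cite{Zhang}, written in a real basis.

\subsection{Nodal knots with a tunable $\ZZ_p$ charge}

For odd $p\ge3$ and $0\le j<p$, consider
\begin{equation}\label{model}
\mathcal{H}_j=\begin{pmatrix}\mathrm{Re}\,Q_j&\mathrm{Im}\,Q_j\\ \mathrm{Im}\,Q_j&-\mathrm{Re}\,Q_j\end{pmatrix},\quad
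Q_j=\begin{pmatrix}\epsilon a^j&b\\ b&\epsilon a^{p-j}\end{pmatrix}.
\end{equation}
At $\epsilon=0$ this is equivalent to two copies of $\mathcal{H}_C$. We show that, for all sufficiently small $\epsilon>0$, the models (\ref{model}) have the same nodal knot and the same $w$, while
\begin{equation}\label{charge}
\chi(\mathcal{H}_j)=\pm j\,\chi(\mathcal{H}_1),\qquad \chi(\mathcal{H}_1)\ \text{has order } p .
\end{equation}

The eigenvalues of $\mathcal{H}_j$ are plus and minus the singular values of $Q_j$. The nodal set is therefore
\begin{equation}
L:\quad b^2=\epsilon^2a^p ,
\end{equation}
independently of $j$, and it lies at zero energy. For small $\epsilon$ it is close to $C$, where $b$ serves as a normal coordinate. Put $b=\epsilon\beta$ and let $\epsilon\to0$. The equation becomes $\beta^2=a^p|_C$, whose solutions are nondegenerate. By the implicit function theorem, $L$ is a regular zero set of $\det Q_j$ that runs twice along $C$ while $b$ turns $p$ times. The direction $b>0$ stays in the plane of $C$, so $L$ is the $(2,p)$ torus knot or its mirror image. Since $Q_j\ne0$ on $L$, and the gap equals $2|\det Q_j|/\|Q_j\|$, the model is conical.

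To find $V$, identify $\RR^4$ with $\mathbb{C}^2$, on which $\mathcal{H}_j$ acts as $z\mapsto Q_j\bar z$. The empty subspace is $iV$, so $\mathbb{C}^2=V\otimes\mathbb{C}$. The complex bilinear form $z^T\bar Q_jz'$ is real and negative definite on $V$. Its two isotropic lines correspond to the two orientations of $V$, and taking real parts identifies each line with $V$. These lines are the complex conjugates of the isotropic lines of $Q_j$, which are labeled by the two values of
\[
\eta=\sqrt{b^2-\epsilon^2a^p}.
\]

The orientation cover $\tilde X$ of $V$ is thus the double cover on which $\eta$ is single valued. It does not depend on $j$. Outside a ball $D$ containing a neighborhood of $C$, we can choose $\eta\approx b$. Hence $w$ vanishes there, and Eq.~(\ref{group}) gives $\mathcal{E}_w=\ZZ_p\oplus\ZZ^3$. On $\tilde X$, the class $\chi(\mathcal{H}_j)$ pulls back to $\pm c_1(\mathcal{L}_j)$, where $\mathcal{L}_j$ is the isotropic line bundle of $Q_j$.

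To compute $\mathcal{L}_j$, we use the usual parametrization of the $A_{p-1}$ singularity,
\begin{equation}
s^p=\frac{\eta-b}{\epsilon},\qquad t^p=-\frac{\eta+b}{\epsilon},\qquad st=a .
\end{equation}
These equations are compatible, and $(s,t)\neq0$ because $\eta\neq0$. Their solutions form a $p$-fold cover of $\tilde X$, with deck transformation $(s,t)\to(\zeta s,\zeta^{-1}t)$, where $\zeta=e^{2\pi i/p}$. Since $2b=-\epsilon(s^p+t^p)$, the nonzero vector
\begin{equation}
z=(s^{p-j},\,t^j)
\end{equation}
satisfies $z^TQ_jz=0$. The deck transformation multiplies it by $\zeta^{-j}$. Therefore $\mathcal{L}_j\cong\mathcal{L}_1^{\otimes j}$, and $\mathcal{L}_1$ is a flat line bundle whose holonomies are $p$th roots of unity.

Suppose that $\mathcal{L}_1^{\otimes j}$ is topologically trivial. Over $D$, its holonomy is then $e^{2\pi i\lambda}$ for a real homomorphism $\lambda$ on the first homology of $\tilde X|_D$. The determinant of the knot is nonzero, so the twisted part of this real homology vanishes. Hence $\lambda$ is proportional to the linking number of the projected loop with $L$.

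Consider two loops with linking number two. The first is a small meridian of $L$, traversed twice. Along it $s^p$ stays close to a nonzero constant, so the holonomy is trivial. The second is a meridian of $C$ enclosing both strands, lifted so that $\eta\approx-b$. Along it $s^p\approx-2b/\epsilon$ winds once, so the holonomy is $\zeta^{\pm j}$. Since $\lambda$ agrees on the two loops, $p$ divides $j$. Thus $c_1(\mathcal{L}_1)$ has order exactly $p$.

The kernel of the pullback $\mathcal{E}_w\to H^2(\tilde X;\ZZ)$ is annihilated by two, by the transfer. It is zero here because $\mathcal{E}_w$ has no two-torsion. Equation~(\ref{charge}) follows.

The values $j=0,\dots,(p-1)/2$ therefore give distinct phases on the same knot, with identical Berry phases, $w_2=0$, and vanishing weak Euler numbers. They exhaust the torsion charges up to sign. Models with different $\gcd(j,p)$ stay distinct even when the knot moves. The simplest charged model is the trefoil with $p=3$ and $j=1$. Its only term beyond nearest-neighbor hopping is $\epsilon a^2$.

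\subsection{Nodal rings with a tunable Hopf number}

Add one empty level $\Delta>\max|b|$ to $\mathcal{H}_C$. For $q\ge1$, form the quaternion $\xi=a^q+b\,\mathbf{j}$, which never vanishes. Let $R_q$ be the real $3\times3$ matrix of the map $v\mapsto\xi v\bar\xi$ on imaginary quaternions, and set $R_0=1$. Its entries are trigonometric polynomials, so
\begin{equation}\label{ring}
\mathcal{H}^{(q)}=R_q\,(\mathcal{H}_C\oplus\Delta)\,R_q^T
\end{equation}
has finite-range hopping. Since $R_q$ is $|\xi|^2$ times a rotation, the nodal set is the ring $C$ for every $q$.

The map $\xi/|\xi|:B\to S^3$ has degree $\pm q$, because $b$ vanishes transversally on $C$ and $a^q$ winds $q$ times along it. It can be deformed to equal $1$ outside a small ball in $X$, in which we may take the original $\vv$ to be constant. In that ball, $\xi\vv\bar\xi/|\xi|^2$ is a texture of Hopf number $\pm q$.

For $q=0$ the vector $\vv$ is planar, so $\vv^\perp$ has a nonvanishing section. Thus $\chi=0$ and $\nu=0$. By the theorem, the models (\ref{ring}) lie in infinitely many distinct phases. They share the same ring, the same Berry phases, and the same vanishing Euler class.

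\subsection{Realization with nearest-neighbor hopping}

Truncating the Fourier series of a conical Hamiltonian at high order is a $C^1$-small change. Every phase in Table~\ref{table} therefore has a finite-range representative, up to a small isotopy of $L$. If empty bands may be added, the range can be reduced to one lattice spacing. The construction adapts the subdivision gadget of Ref.~\cite{Oliveira}.

Each nonconstant Fourier component of $\mathcal{H}$ is a sum of terms $2\cos(\mathbf{R}\cdot\mathbf{k}+\varphi)\,vv^T$ with $v\in\RR^N$. If $|\mathbf{R}|_1\ge2$, write $\mathbf{R}=\mathbf{R}_1+\mathbf{R}_2$ with both lattice vectors shorter in the $\ell^1$ norm, and define
\begin{equation}
K=\begin{pmatrix}\cos(\mathbf{R}_1\cdot\mathbf{k}+\varphi)-\cos(\mathbf{R}_2\cdot\mathbf{k})\\ \sin(\mathbf{R}_1\cdot\mathbf{k}+\varphi)+\sin(\mathbf{R}_2\cdot\mathbf{k})\end{pmatrix}v^T .
\end{equation}
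Then $K^TK=[2-2\cos(\mathbf{R}\cdot\mathbf{k}+\varphi)]vv^T$. Stack these rows for all terms of maximal range. The real Hamiltonian
\begin{equation}
\mathcal{H}'=\begin{pmatrix}\mathcal{H}+K^TK&K^T/\delta\\ K/\delta&\delta^{-2}\end{pmatrix}
\end{equation}
has a strictly smaller range than $\mathcal{H}$.

The matrix $\delta^2\mathcal{H}'$ is smooth at $\delta=0$, where its eigenvalues are $0$ and $1$. It is therefore block diagonalized by an orthogonal matrix that is smooth in $(\mathbf{k},\delta)$ and equals the identity at $\delta=0$. Second-order perturbation theory gives the lower block of $\mathcal{H}'$ as $\mathcal{H}+O(\delta)$, with the error controlled in $C^1$. The other levels have energies of order $\delta^{-2}$.

For small $\delta$, $\mathcal{H}'$ is thus conical and equivalent to $\mathcal{H}$ with added empty levels, up to a small isotopy of the link. Induction on the range ends with on-site terms and nearest-neighbor hopping only. The number $n$ and the bundle $V$ are unchanged. Hence every link and every charge in the last three rows of Table~\ref{table} can be realized in this way, for sufficiently large $m$. The Hopf numbers are not retained, since they require few bands.

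\section{Topological invariants from the Bloch states}

The time-of-flight protocol used in Ref.~\cite{Zhang} for the Berry phase reconstructs the occupied projector $\Pi_V(\mathbf{k})$ from momentum distributions taken after rotations of the internal levels~\cite{Deng}. In this section, we show that the same quantity determines the new invariants.

\subsection{Euler charge from link variables}

We use a twisted version of the lattice formula of Ref.~\cite{Fukui}. Take a mesh of $X$ and any orthonormal basis of the two occupied states at each vertex. On an edge $ij$, write the orthogonal polar factor of the overlap matrix as a rotation by $\theta_{ij}$ times $\mathrm{diag}(1,\varsigma_{ij})$, where $\varsigma_{ij}=\pm1$. Use $\theta_{ji}=-\varsigma_{ij}\theta_{ij}$ for the reversed edge. The signs $\varsigma_{ij}$ represent $w$. For a plaquette $f$ with consecutive vertices $1,2,3,\dots$, put
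\begin{equation}\label{lattice}
\chi_f=\Big\lfloor\frac{\theta_{12}+\varsigma_{12}\theta_{23}+\varsigma_{12}\varsigma_{23}\theta_{34}+\cdots}{2\pi}\Big\rceil ,
\end{equation}
where $\lfloor\cdot\rceil$ denotes the nearest integer.

On a sufficiently fine mesh, these integers form a twisted cocycle representing $\pm\chi$. Indeed, join the first basis vectors along each edge by rotating through $\theta_{ij}$ relative to parallel transport. This gives a nonvanishing section of $V$ on the edges. Its winding number around $f$ is the fraction in Eq.~(\ref{lattice}), up to the curvature flux through $f$ and the difference between overlaps and exact transport. Both corrections tend to zero with the mesh size. The winding numbers are the obstruction cocycle that defines the Euler class.

The class of this cocycle in $\mathcal{E}_w$, including its torsion part, follows from the Smith normal form of the twisted coboundary matrix. It does not depend on the chosen bases, and it is unchanged by sufficiently small errors in the projector.

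\subsection{Integral formula for the Hopf number}\label{hopf}

Consider a three-band model in the standard form of Sec.~\ref{reduction}, with $\chi$ torsion. The relative class of $(F,A_\partial)$ then vanishes. There is therefore an $\RR^w$-valued one-form $A$ on $X$ with $dA=F$ that restricts to $A_\partial$ on the boundary. Orient each component of $L$ so that $(x,y_1,y_2)$ is positively oriented. We define
\begin{equation}\label{h}
h=\int_XA\wedge F-\frac{1}{16\pi}\oint_L\ff_2\cdot d\ff_1 .
\end{equation}

Two choices of $A$ differ by a closed form that vanishes on $\partial X$, so Stokes' theorem shows that they give the same $h$. Along a path of pairs, choose $A$ in the same way on $[0,1]\times X$. Then $d(A\wedge F)=0$, and $\partial X$ is oriented by $dx\wedge d\phi$. The first term of Eq.~(\ref{h}) therefore changes by
\[
\int_{[0,1]\times\partial X}A_\partial\wedge F=\frac{1}{16\pi}\Big[\oint_L\vartheta\Big]_0^1,
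\]
where we used Eq.~(\ref{key}). The second term cancels this change, so $h$ is an invariant of the phase. It is even under $\vv\to-\vv$, and an insertion of Hopf number $q$ changes it by $q$. It is thus the label $h$ of Table~\ref{table}, up to a choice of origin. For $2+2$ bands, the same formula applies to each of $\vv^\pm$ whose Euler class is torsion.

Equation~(\ref{h}) depends on the framing of the tube, since one extra twist of $\phi$ rotates $(\ff_1,\ff_2)$ by $\pi$ and shifts $h$ by $\pm1/16$. For a knot inside a ball, we use the framing with self-linking number zero. This framing is preserved by isotopies, and Eq.~(\ref{h}) is invariant under orientation-preserving diffeomorphisms. Hence $h$ is conserved even when the knot moves. The rings (\ref{ring}) have $|h|=q$, so they cannot be connected to one another unless the nodal set becomes singular along the way.

\section{Conclusion}

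In summary, we have classified conical nodal links of periodic real Bloch Hamiltonians for all links and all band numbers. The $\ZZ_2$ Berry phase and the second Stiefel-Whitney class are complete when there are at least three occupied and three empty bands. With two occupied bands, the twisted Euler class has a torsion part set by the knot type, which no closed surface detects. With $1+2$ or $2+2$ bands there are also Hopf numbers, with the periodicity given by Eq.~(\ref{nu}). We have shown that (i) a four-band lattice model realizes all $\ZZ_p$ charges of a torus knot; (ii) a single ring supports infinitely many three-band phases; and (iii) all Euler charges are compatible with nearest-neighbor hopping once empty bands are added. The invariants can be computed from tomographic data. A laser configuration for the trefoil model, and possible boundary signatures of its $\ZZ_3$ charge, remain to be worked out.

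\end{document}
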